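\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}\def\AF{\mathbb{A}}\def\QB{\overline{\QQ}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fp{\mathfrak{p}}
\def\cO{\mathcal{O}}\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}\def\cY{\mathcal{Y}}\def\Z{\mathcal{Z}}\def\U{\mathcal{U}}
\def\XB{\overline{\mathcal{X}}}\def\BH{\mathbf{H}}\def\one{\mathbf{1}}
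\def\CH{\mathrm{CH}}\def\IH{\mathrm{IH}}\def\ANF{\mathrm{ANF}}
\def\Spec{\operatorname{Spec}}\def\Res{\operatorname{Res}}\def\Tr{\operatorname{Tr}}
\def\ord{\operatorname{ord}}\def\sh{\mathrm{sh}}\def\ay{\mathbf{i}}\def\VE{\varepsilon}

\begin{document}

\title{Hypergeometric units and integral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C30, 19E15, 33C20, 11R27}

\begin{abstract}
We (i) show that the normal function of every irreducible hypergeometric variation with rational parameters comes from a higher Chow cycle, (ii) determine the smooth fibers and the primes at which this cycle is integral, and (iii) complete the proof of Golyshev's conjecture, by showing that the exponential integral of an algebraic factorial series is a unit over $\ZZ[1/x]$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Abel asked when the integral of an algebraic differential is the logarithm of an algebraic function. An unexpected supply of examples was predicted by Golyshev \cite[p.~757]{Za}. Take a nonconstant factorial ratio $A_n$, such as $\frac{(30n)!\,n!}{(15n)!(10n)!(6n)!}$, whose generating series $f=\sum A_nx^n$ is algebraic, and put
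\begin{equation}\label{eq1.1}
Q(x):=\exp\int f\,\frac{dx}{x}=x\exp\sum_{n\geq1}\frac{A_n}{n}x^n .
\end{equation}
The prediction has three parts: $Q$ is algebraic; it lies in $\QQ(x,f)$; and it is a \emph{unit over} $\ZZ[1/x]$, meaning that $Q$ and $Q^{-1}$ are integral over this ring. Zagier checked several cases by explicit computation. The first part was proved by Delaygue and Rivoal \cite{DR1}, and again by Bostan \cite{Bo}. The second is the theorem of Kerr \cite[Thm.~6.1]{Ke}, who recognized $\log Q$ as a normal function. The third, to my knowledge, has remained open.

We prove the third part as the weight zero case of a statement about all hypergeometric variations. There are three questions, taken up in \S\S\ref{S4}, \ref{S6} and \ref{S7}.\vspace{2mm}

\textbf{Q1}: An irreducible hypergeometric variation has essentially one normal function that is nonsingular on $\GG_m$. Does it always come from an algebraic cycle, as the Beilinson--Hodge conjecture predicts?\vspace{2mm}

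\textbf{Q2}: Beilinson's conjectures on $L$-values concern classes that extend to an integral model. On which fibers, and at which primes, does this cycle extend?\vspace{2mm}

\textbf{Q3}: Is $Q$ a unit? More generally, what are the prime factorizations of its values, and what happens when the series is not factorial?\vspace{2mm}

The answer to Q1 is yes, on an explicit family (Theorem \ref{th4}). The other two answers involve one explicit constant $C$, which in the factorial case is the ratio between the hypergeometric variable $z$ and $x$. A higher cycle in our family is integral at $\fp$ on the fiber over $z_0$ \emph{if and only if} $C/z_0$ is $\fp$-integral (Theorem \ref{th6}). The exponential integral of any algebraic hypergeometric series, suitably traced if the series is not factorial, is a unit over $\ZZ[C/z]$, and we compute the valuations of all its values (Theorem \ref{th7}). In particular Golyshev's conjecture holds in full.

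The proofs rest on two cohomology classes, constructed in \S\ref{S3}. One is defined over the affine line with coordinate $C/z$ and gives integrality. The other is defined over the line with coordinate $z/C$, and pairing against it gives the converse.

\section{Hypergeometrics}\label{S2}

Fix $r\geq 1$ and $r$-tuples of rational numbers $\fa\subset(0,1)$ and $\fb\subset(0,1]$ with $\fa_i\neq\fb_j$ for all $i,j$.\footnote{The case where some $\fa_i=1$ is reduced to this one by $z\mapsto1/z$.} Order $\fb$ so that $\fb_j=1$ exactly for $j>s$, and set
$$k:=r-s,\qquad m:=r+s.$$
The hypergeometric operator is $\prod_j(D+\fb_j-1)-z\prod_j(D+\fa_j)$, with $D=z\frac{d}{dz}$. For $k\geq1$ it annihilates $f_{\fa,\fb}:=\sum_{n\geq0}\prod_j\frac{[\fa_j]_n}{[\fb_j]_n}z^n$. By \cite{BH} its monodromy is irreducible, $T_1$ is a pseudo-reflection, and $T_0$ and $T_\infty$ have one Jordan block for each eigenvalue. So there are no invariants at $\infty$, and for $k\geq1$ there is a line of invariants at $0$. The parameters are \emph{balanced} if $\prod_j(\lambda-e^{2\pi\ay\fa_j})$ and $\prod_j(\lambda-e^{2\pi\ay\fb_j})$ have rational coefficients. In that case $\BH_{\fa,\fb}$ denotes the associated variation of Hodge structure (VHS) over $\QQ$.

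Let $N_1,\dots,N_m\geq 2$ be the denominators of $\fa_1,\dots,\fa_r,\fb_1,\dots,\fb_s$. Let $N$ be their least common multiple and $E:=\QQ(\zeta_N)$. Define
\begin{equation}\label{eqC}
c(n):=n\prod_{p\mid n}p^{1/(p-1)},\qquad C:=\frac{\prod_{i\leq r}c(N_i)}{\prod_{i>r}c(N_i)},\qquad x:=\frac zC,\qquad t:=\frac Cz .
\end{equation}
The product of $c$ over the denominators of $\frac1n,\dots,\frac nn$ is $n^n$. Hence for balanced parameters $C$ is rational, and it is the constant for which the coefficients of $f_{\fa,\fb}(Cx)$ are factorial ratios. Let $K\supset E$ be a Galois number field containing the $c(N_i)$, and let $\cO$ be its ring of integers.

Our family is the affine variety $T:=\{w\in\AF^m\mid w_i^{N_i}\neq1\ \forall i\}$, with the function
\begin{equation}\label{eqT}
z=\prod_{i\leq r}(1-w_i^{N_i})\Big/\prod_{i>r}(1-w_i^{N_i}).
\end{equation}
For $s=0$ this is the hypergeometric scheme of Asakura \cite{As}. The only critical point is $w=0$, so the fibers $T_{z_0}$ are smooth for $z_0\neq1$. The group $G:=\prod\mu_{N_i}$ acts on them.

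Fix a prime $\ell$ and an isomorphism of $\Lambda:=\QB_\ell$ with $\CC$. ``Geometrically'' means over $\QB$ or $\CC$. A \emph{Kummer sheaf} is a rank one local system on $\GG_m$. A \emph{hypergeometric sheaf} $H$ is the direct image on $\GG_m$ of an irreducible hypergeometric local system. Then $H[1]$ is a simple perverse sheaf, and geometrically $H^*(\GG_m,H)$ and $H^*_c(\GG_m,H)$ are lines in degree $1$. Its dual has the negated parameters.

For a character $\chi=(\chi_i)$ of $G$, the complex $M:=(Rz_!\Lambda)^\chi$ is the multiplicative $!$-convolution of $m$ sheaves $L_i$ of generic rank one. Choose $\chi$ so that $L_i$ is spanned by $(1-y)^{-\fa_i}$ for $i\le r$, and $L_{r+j}$ by $(1-y^{-1})^{\fb_j}$. These are the hypergeometric sheaves with parameters $(\fa_i;1)$ and $(1;\fb_j)$, and each $\chi_i$ is faithful. Put $M':=(Rz_!\Lambda)^{\bar\chi}$.

We use two standard facts \cite[Ch.~3, 5, 8]{Ka1}, \cite{LS}. A simple perverse sheaf on $\GG_m$ has Euler characteristic $\geq0$, with equality only for shifted Kummer sheaves. Up to Kummer constituents, convolution of hypergeometric sheaves concatenates the parameters and cancels the common ones.\footnote{Under the Mellin transform this is the identity $\prod_{i\le r}\frac{[\fa_i]_n}{n!}\prod_{j\le s}\frac{n!}{[\fb_j]_n}=\prod_{j\le r}\frac{[\fa_j]_n}{[\fb_j]_n}$.}

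\begin{lem}\label{le2}
The complex $M[m]$ is perverse. Geometrically it has a unique simple quotient $H[1]$, where $H$ is hypergeometric with parameters $(\fa,\fb)$, and all its other constituents are Kummer. This quotient is defined over $E$. The same holds for $M'$, with a quotient $H'$ geometrically dual to $H$.
\end{lem}

\begin{proof}
For every Kummer sheaf $\cL$, the complex $R\Gamma_c(\GG_m,L_i\otimes\cL)$ is a line in degree $1$. By K\"unneth, $R\Gamma_c(\GG_m,M[m]\otimes\cL)$ is a line in degree $0$. For $P$ perverse, $H^i_c(\GG_m,P\otimes\cL)$ vanishes unless $i\in\{0,1\}$, so the perverse spectral sequence degenerates. Moreover $H^1_c\ne0$ exactly when $\cL^{-1}[1]$ is a quotient of $P$.

Taking $\cL$ general shows that ${}^p\mathcal H^n(M[m])$ has Euler characteristic $0$ for $n\neq0$. If it were nonzero, it would have a Kummer quotient, and so would contribute in two degrees for some $\cL$. Thus $M[m]$ is perverse, of Euler characteristic $1$, with no Kummer quotient. Its one non-Kummer constituent is therefore its unique simple quotient, and the convolution rule identifies it. The kernel is the unique maximal subobject, so it is Galois stable.
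\end{proof}

In particular $M$ is lisse on $\GG_m\setminus\{1\}$ and concentrated there in degree $m-1$. Let $e\in\QQ[G]$ be the sum of the idempotents of the Galois conjugates of $\chi$, so that $e\QQ[G]\cong E$.

\section{Two integral classes}\label{S3}

We work with Beilinson motives and their six operations \cite{CD1}, writing $\one$ for the unit object and $H^n(S,\cK):=\mathrm{Hom}(\one,\cK[n])$. For $S$ regular, $H^n(S,\one(q))$ is the weight $q$ part of $K_{2q-n}(S)_\QQ$. For $S$ smooth over a field it is $\CH^q(S,2q-n)_\QQ$. Everything below makes equal sense for $\ell$-adic sheaves once $\ell$ is inverted, and the realization functor of \cite[\S7.2]{CD2} carries one version to the other. Only the $\ell$-adic version is needed for Golyshev's conjecture.

We begin with a single factor. Let $n$ be one of the $N_i$, and put $u:=(1-w^n)/c(n)$. Let $\cC$ be the normalization in $K(w)$ of the projective $u$-line over $\cO$. Let $Z_0,Z_\infty\subset\cC$ be the reduced loci $u=0$ and $u=\infty$, and let $\cC^\circ$ be their complement. Since $u$ is finite, $Z_\infty$ is the section $w=\infty$, and $Z_0$ is the union of the sections $w=\zeta$ for $\zeta\in\mu_n$. Define
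$$g(w):=\prod_{d\mid n}(w^d-1)^{\mu(d)n/d}\in\QQ(w).$$
The constant $c(n)$ is chosen so that both halves of the next lemma hold.

\begin{lem}\label{le3}
\textup{(i)} The $n$ sections making up $Z_0$ are disjoint.

\textup{(ii)} The function $g$ is a unit on $\cC\setminus Z_0$, and equals $1$ on $Z_\infty$.
\end{lem}

\begin{proof}
(i) The series $(1-c(n)u)^{1/n}$ lies in $\cO[[u]]$. This is clear at primes $p\nmid n$, and for $p\mid n$ its $j$th coefficient has valuation $\frac j{p-1}-v_p(j!)\geq0$. So the cover splits completely over each completed local ring $\widehat\cO_\fp[[u]]$. Normalization commutes with completion here, which gives (i).

(ii) The function $g$ has degree $0$ and leading coefficient $1$, and its zeros and poles on the generic fiber lie in $\mu_n$. As $\cC$ is normal, it remains to see that $|g|=1$ for the absolute value attached to a vertical prime divisor, of residue characteristic $p$ say. There $|u|=1$, that is, $|1-w^n|=|c(n)|$.

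The least distance between distinct $n$th roots of unity is $\delta:=|c(n)/n|$. Take a prime $q\mid n$, with $q=p$ if $p\mid n$. Pairing $d$ with $dq$ writes $g$ as a product of powers of the functions $(w^d-1)^q/(w^{dq}-1)$. Hence $g$ is a product of ratios $(w-\zeta)/(w-\zeta')$ with $|\zeta-\zeta'|=\delta$. If $|w-\zeta|<|w-\zeta'|$, then $|w-\zeta|<\delta$, and so $|1-w^n|=|n||w-\zeta|<|c(n)|$. This is a contradiction, so each ratio has absolute value $1$.
\end{proof}

Let $\cB$ be the extension by zero of $\one$ from $\cC^\circ$ to $\cC$. Let $\cA$ be the (derived) direct image on $\cC$ of $\cB|_{\cC\setminus Z_0}$. Both restrict to $\one$ on $\cC^\circ$. The object $\cA$ vanishes on $Z_\infty$, and $\cB$ vanishes on $Z_0\cup Z_\infty$. The lemma provides two classes
$$\mathsf g\in H^1(\cC,\cA(1)),\qquad\mathsf d\in H^1(\cC,\cB).$$
The first is the pullback by $g$ of the tautological class of the pair $(\GG_m,1)$. The second is the coboundary of the characteristic function of the section $w=1$, which is locally constant on $Z_0\cup Z_\infty$. On the geometric generic fiber, for a faithful character $\chi_i$ of $\mu_n$, we have
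\begin{equation}\label{eqpair}
\mathsf g^{\chi_i}\cup\mathsf d^{\bar\chi_i}=\pm\frac1n\sum_{\zeta\in\mu_n}\chi_i(\zeta)^{\pm1}\ord_\zeta(g)=\pm1\quad\text{in }H^2_c(\cC^\circ_{\QB},\Lambda(1))=\Lambda,
\end{equation}
since only the factor $d=1$ of $g$ contributes to the sum.

Now let $\cC_i$, $u_i$, and so on, be these objects for $n=N_i$. Then $\cT:=\prod_i\cC_i^\circ$ is a model of $T$ over $\cO$, on which $t=\prod_{i>r}u_i/\prod_{i\leq r}u_i$ and $x=1/t$ are units. We regard each of $t,x$ as a morphism $\cT\to\AF^1_\cO$.

\begin{prop}\label{pr3}
There are classes
$$\Xi\in H^m(\AF^1_\cO,t_!\one(r))\qquad\text{and}\qquad\Xi'\in H^m(\AF^1_\cO,x_!\one(s))$$
such that the $\ell$-adic classes $\Xi^\chi$ and $\Xi'^{\bar\chi}$ are geometrically nonzero. On the generic fiber, $e\Xi$ descends to $\QQ$.
\end{prop}

\begin{proof}
\textbf{Step 1: Construction.} Let $\cW\subset\prod_i\cC_i\times\PP^1$ be the closure of the graph of $t$. It is projective over $\PP^1_\cO$, and $\jmath\colon\cT\hookrightarrow\cW$ is open. Pulling back from the factors, put
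$$\cK:=\bigotimes_{i\leq r}\cA_i\otimes\bigotimes_{i>r}\cB_i,\qquad\xi:=\mathsf g_1\cdots\mathsf g_r\,\mathsf d_{r+1}\cdots\mathsf d_m\in H^m(\cW,\cK(r)).$$
Define $\cK'$ and $\xi'\in H^m(\cW,\cK'(s))$ by exchanging $(\cA,\mathsf g)$ with $(\cB,\mathsf d)$.

Consider a point of $\cW$ with $t\neq\infty$ that lies in none of the closed sets on which a factor of $\cK$ was seen to vanish. There $u_i$ is finite for $i\leq r$ and invertible for $i>r$. The relation $t\prod_{i\leq r}u_i=\prod_{i>r}u_i$ forces every $u_i$ to be invertible, so the point lies in $\cT$. By localization, $\cK=\jmath_!\one$ on $\{t\neq\infty\}$. By properness, the restriction of $\xi$ to this open set is a class $\Xi$ of the stated kind. In the same way $\cK'=\jmath_!\one$ on $\{x\neq\infty\}$, which gives $\Xi'$.

On the generic fiber the construction uses only the $w_i$-lines, the functions $g$ and $z$, and the point $w=1$. These are defined over $\QQ$, and $e$ is Galois invariant, so $e\Xi$ descends.\vspace{2mm}

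\textbf{Step 2: Nonvanishing.} Work geometrically. We have $\cK\otimes\cK'=\jmath_!\Lambda$. By K\"unneth and \eqref{eqpair}, the product $\xi^\chi\cup\xi'^{\bar\chi}\in H^{2m}_c(T,\Lambda(m))$ is nonzero. Suppose $\xi^\chi$ vanished on $\{t\neq\infty\}$. Then it would factor through $\imath_*\Lambda$, where $\imath$ is the inclusion of $\{t=\infty\}=\{x=0\}$. The product would then factor through a shift and twist of $\imath_*\Lambda\otimes\cK'=\imath_*\imath^*\cK'$, which is zero. So $\Xi^\chi\neq0$, and symmetrically $\Xi'^{\bar\chi}\neq0$.
\end{proof}

\begin{rem}
Step 1 is an integral, motivic form of the product on Deligne's fiber functor $P\mapsto H^*(\AF^1,j_!P)$ \cite[Ch.~3]{Ka2}. Hadamard products were used to construct cycles in \cite{GK}.
\end{rem}

From now on $j$ denotes the inclusion of $\GG_m$ in the $t$-line or the $x$-line. For a Kummer sheaf we have $H^*(\AF^1,j_!\cL)=0$. So by Lemma \ref{le2} the projections of $\Xi^\chi$ and $\Xi'^{\bar\chi}$ to $H$ and $H'$ are still geometrically nonzero. As neither sheaf has invariants at $z=\infty$, these projections are classes
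\begin{equation}\label{eqeta}
\eta\in H^1(\GG_{m,K},H(r)),\qquad\eta'\in H^1(\AF^1_{x,K},j_!H'(s)),
\end{equation}
which geometrically span the dual lines $H^1(\GG_m,H(r))$ and $H^1_c(\GG_m,H'(s))$.

The geometric duality of $H$ and $H'$ gives a pairing $H(r)\otimes H'(s)\to\Theta$ over $K$, for some Galois character $\Theta$. The element $\langle\eta,\eta'\rangle\in\Theta(-1)$ is nonzero and Galois invariant. Hence the pairing takes the form
\begin{equation}\label{eqdual}
\langle\ ,\ \rangle\colon H(r)\otimes H'(s)\to\Lambda(1).
\end{equation}
For $z_0\ne1$ the stalks $H_{z_0}$ and $H'_{z_0}$ are quotients of $H^{m-1}_c(T_{z_0})$, so they have weights $\leq m-1$ \cite[3.3.1]{De}. By \eqref{eqdual}, \emph{both are pure of weight $m-1$}.

\section{Vignette \#1: Cycles}\label{S4}

Let $\BH$ be a polarizable VHS without fixed part on an open subset of $\GG_m$. The topological invariant identifies the group $\ANF_{\GG_m}(\BH(p))$ of admissible normal functions nonsingular on $\GG_m$ with the space of Hodge classes in $\IH^1(\GG_m,\BH(p))$; see \cite[\S2]{Ke}. For $\BH_{\fa,\fb}$ this group has rank one for a single $p$ and vanishes otherwise \cite[Prop.~3.8]{Ke}. Cycles underlying such normal functions are known for tempered Laurent polynomials \cite{DK} and for certain Calabi--Yau threefold families \cite{GK}. For $s=0$, Asakura \cite{As} constructed symbols on the fibers of \eqref{eqT} and extended them to the compactification in dimension $\leq2$.

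Let $\XB$ be a smooth projective compactification of $T$ over $\QQ$ on which $z$ extends to $\bar\pi\colon\XB\to\PP^1$, with fibers $X_z$. Let $\U\subset\GG_m\setminus\{1\}$ be a dense open set over which $\bar\pi$ is smooth. On $\U$ define
$$\BH:=\text{image of }\ e\,R^{m-1}z_!\QQ\to R^{m-1}\bar\pi_*\QQ .$$
The kernel of this map is the part of weight $<m-1$, so $\BH$ is a sub-VHS with an action of $E$. The morphism $\jmath_!\one\to\one$, for $\jmath\colon T\hookrightarrow\XB\setminus X_0$, sends $e\Xi$ to a cycle
$$\Z\in\CH^r(\XB\setminus X_0,k)_\QQ$$
defined over $\QQ$.

\begin{thm}\label{th4}
\textup{(i)} The complex local system underlying $\BH$ is the direct sum of the hypergeometric local systems with parameters $(\kappa\fa,\kappa\fb)$, $\kappa\in(\ZZ/N)^\times$. In the balanced case, $\BH$ is a sum of copies of a Tate twist of $\BH_{\fa,\fb}$.

\textup{(ii)} The cycle $\Z$ is homologous to zero on the fibers over $\U$, and
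$$\ANF_{\GG_m}(\BH(r))=E\cdot\nu_\Z\neq0,$$
while $\ANF_{\GG_m}(\BH(p))=0$ for $p\neq r$. All these normal functions come from cycles defined over $E$.
\end{thm}

\begin{proof}
The $\chi$-part of $\BH$ is a semisimple quotient of the local system $\mathcal H^{m-1}(M)|_\U$. It surjects onto $H$, because $H$ has weight $m-1$. Any simple quotient $\cV$ of this local system gives, by adjunction, a perverse quotient of $M[m]$ restricting to $\cV[1]$ on $\U$. By Lemma \ref{le2}, $\cV\cong H|_\U$, and $H$ occurs only once. So the $\chi$-part is $H$. Applying this to the conjugates of $\chi$ proves the first claim of (i), and shows that $\IH^1(\GG_m,\BH)$ is a line over $E$.

By Lemma \ref{le2}, $eH^m_c(T_z)=0$ for $z\in\U$, so $\Z$ is fiberwise homologous to zero. Its class in $H^1(\U,R^{m-1}\bar\pi_*\QQ(r))$ is the image of the class of $e\Xi$. It therefore lies in $H^1(\U,\BH(r))$, and its components are $\eta$ and its conjugates. So it is a nonzero element of the $E$-line $\IH^1(\GG_m,\BH(r))$. The classes of the cycles obtained from $\gamma e\Xi$, $\gamma\in G$, span this line over $\QQ$. Hence the line consists of Hodge classes coming from cycles over $E$, which proves (ii).

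In the balanced case the local system of $\BH$ is isotypic, so $\BH\cong\BH_{\fa,\fb}\otimes W$ for a constant Hodge structure $W$. Now $\IH^1(\GG_m,\BH_{\fa,\fb})$ has rank one, and its tensor product with $W$ is a sum of copies of $\QQ(-r)$. Thus $W$ is a sum of copies of a Tate structure.
\end{proof}

\begin{rem}
For $k=0$ the cycle $\Z$ is an ordinary algebraic cycle. For $s=0$ its restriction to $T$ is a rational combination of Asakura's symbols. The theorem concerns the family \eqref{eqT}. Moving $\Z$ to another family with the same VHS requires an algebraic correspondence, which we do not discuss.
\end{rem}

\section{Two $p$-adic discs}\label{S5}

From here on assume $k\geq1$. Let $F\supset K$ be a number field and $\fp\nmid\ell$ a prime of $F$, with valuation $v$ and uniformizer $\varpi$. Let $F^{\sh}$ be the fraction field of the strict henselization of $\cO_{F,\fp}$. The \emph{Gauss point} is the generic point of the fiber of $\Spec\cO_F[x]$ over $\fp$. Let $\Omega$ be the fraction field of the strict henselization at that point.

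Let $S$ be the strict henselization of $\Spec\cO_F[x]$ at the closed point $(\fp,x)$. Then $S[1/\varpi]$ plays the role of the open disc $v(x)>0$, which is complementary to the closed disc $v(t)\geq0$. We write $[h]$ for the Kummer class of a unit $h$ in $H^1(-,\Lambda(1))$.

\begin{prop}\label{pr5}
\textup{(i)} The class $\eta$ vanishes over $\Omega$. It vanishes over $F^{\sh}$ at every point $t_0\in F^\times$ with $v(t_0)\geq0$.

\textup{(ii)} Galois acts trivially on the stalk of $j_*H'(s)$ at $x=0$, which is a line. Every element of this stalk extends to a section of $j_*H'(s)$ over $S[1/\varpi]$.

\textup{(iii)} For a suitable such section $\VE$, we have $\langle\eta,\VE\rangle=[x]$ in $H^1(S[1/\varpi x],\Lambda(1))$.
\end{prop}

\begin{proof}
(i) The class $\Xi$ defines a section of $R^mt_!\Lambda(r)$ on $\AF^1_{\cO_F[1/\ell]}$. Its germ at a closed point is a Frobenius invariant vector in $H^m_c(\text{fiber},\Lambda(r))$. By \cite[3.3.1]{De} this space has weights $\leq m-2r=-k<0$, so the germ is zero. The sheaf is lisse on a dense open part of the fiber over $\fp$, so the germ at the Gauss point is zero too. The cohomology of a strictly henselian local scheme is the stalk at its closed point. Hence $\Xi$ vanishes on the strict henselizations in question, and so $\eta$ vanishes at their generic points.

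(ii) Consider the coboundary
$$\partial\colon(j_*H'(s))_0\to H^1(\AF^1_x,j_!H'(s)).$$
Geometrically it is an injection between lines, and $\eta'$ is a Galois invariant generator of the target. So the stalk has trivial Galois action, and is spanned by an element $\VE$ with $\partial\VE=\eta'$. This equality holds over $F$, because $j_!H'$ has no geometric sections.

The pullback of $\Xi'$ to $S$ lies in the stalk of $R^mx_!\Lambda(s)$ at the closed point. This stalk is zero, since the fiber of $\cT$ over $x=0$ is empty. So $\partial\VE=\eta'$ vanishes on $S[1/\varpi]$, which says that $\VE$ extends over $S[1/\varpi]$.

(iii) The scheme $S$ is regular and strictly henselian, with parameters $x,\varpi$. By Kummer theory, $H^1(S[1/\varpi x],\Lambda(1))$ has basis $[x],[\varpi]$. The coefficient of $[\varpi]$ in $\langle\eta,\VE\rangle$ can be read off over $\Omega$, so it is zero by (i). The coefficient of $[x]$ is the residue $\langle\Res_0\eta,\VE\rangle$.

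Geometrically, the residue map from $H^1(\GG_m,H)$ to the line of coinvariants of $H(-1)$ at $0$ is onto, since $H$ is irreducible and nonconstant. So $\Res_0\eta\neq0$. Coinvariants of $H$ and invariants of $H'$ are dual under \eqref{eqdual}. The coefficient is therefore nonzero, and we rescale $\VE$ to make it $1$.
\end{proof}

\section{Vignette \#2: Integrality}\label{S6}

Let $X$ be smooth and projective over a number field $F$. Following Scholl \cite[\S1]{Sc}, call a motivic cohomology class on $X$ \emph{integral at $\fp$} if its pullback along some alteration $X'\to X$ extends to a regular projective model of $X'$ over $\cO_{F,\fp}$. When $X$ itself has a regular projective model, this agrees with Beilinson's condition. Sufficient conditions for integrality in two families of hypergeometric threefolds are given in \cite[Thms.~A, B]{GK}.

Let $F$ be any number field, $z_0\in F\setminus\{0,1\}$, and $X$ any smooth projective compactification of $T_{z_0}$ over $F$. The fiber of $e\Xi$ at $z_0$ is a class with compact supports on $T_{z_0}$. It therefore defines a cycle $Z_{z_0}\in\CH^r(X,k)_\QQ$, which is the restriction of $\Z$ when $X=X_{z_0}$. Note that $v_\fp(C)$ makes sense, since a power of $C$ is rational.

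\begin{thm}\label{th6}
Suppose $k\geq1$. Then $Z_{z_0}$ is integral at $\fp$ if and only if $v_\fp(z_0)\leq v_\fp(C)$. Hence it is integral at all primes if and only if $C/z_0$ is an algebraic integer.
\end{thm}

\begin{proof}
\textbf{Step 1: Sufficiency.} Let $B$ be the integral closure of $\cO_{F,\fp}$ in $FK$, and suppose $t_0=C/z_0\in B$. The fiber $\cW_{t_0}$ is projective over $B$, and $e\Xi$ restricts to a class in $H^m(\cW_{t_0},\jmath_!\one(r))$. Take the closure of $T_{z_0}\otimes FK$ in the product of $\cW_{t_0}$ with a projective model of $X\otimes FK$ over $B$. Let $\cY$ be a regular projective alteration of this closure \cite[Thm.~8.2]{dJ}.

Pulling back along $\cY\to\cW_{t_0}$ and forgetting supports gives a class in $H^m(\cY,\one(r))$. In the generic fiber of $\cY$, the open set $T_{z_0}$ has the same preimage $T'$ under the maps to $\cW_{t_0}$ and to $X$. Our class and the pullback of $Z_{z_0}$ both come from the pullback of $e\Xi$ to the compactly supported cohomology of $T'$. So they agree on the generic fiber.\vspace{2mm}

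\textbf{Step 2: Necessity.} Suppose $Z_{z_0}$ extends to a regular projective model $\cY$ of an alteration, and choose $\ell$ prime to $\fp$. Over the strict henselization of $\cO_{F,\fp}$, proper base change places its $\ell$-adic class in $H^m$ of the geometric special fiber of $\cY$, twisted by $r$. The class is Frobenius invariant and the weights are $\leq-k<0$, so it vanishes. Pullback along an alteration is injective, so the class of $Z_{z_0}$ vanishes on $X_{F^{\sh}}$. We may now enlarge $F$ to contain $K$.

By Lemma \ref{le2}, $eH^*_c(T_{z_0})$ is concentrated in degree $m-1$. So the class of $e\Xi$ at $z_0$ lies in $H^1(F^{\sh},eH_c^{m-1}(T_{z_0})(r))$. Since $F^{\sh}$ has $\ell$-cohomological dimension $1$, its image in $H^1(F^{\sh},H^{m-1}(X)(r))$ is zero.

Let $I$ be the image of $eH^{m-1}_c(T_{z_0})$ in $H^{m-1}(X)$. It is a sub-Hodge structure, so the polarization defined by an ample class is nondegenerate on it. This polarization is Galois equivariant, so $I$ is a direct summand as a Galois module. The projection to $H_{z_0}$ factors through $I$, because $H_{z_0}$ is pure of weight $m-1$. We conclude that $\eta(z_0)$ vanishes over $F^{\sh}$.

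If $x_0=z_0/C$ had positive valuation, it would define an $F^{\sh}$-point of $S[1/\varpi x]$. By Proposition \ref{pr5}(iii) we would have
$$\langle\eta(z_0),\VE(z_0)\rangle=[x_0]=v(x_0)[\varpi]\neq0,$$
a contradiction.
\end{proof}

\begin{example}
Take $\fa=(\frac12,\dots,\frac12)$ and $\fb=(1,\dots,1)$. We obtain a $K_r$-class on any smooth compactification of $\prod_{i\leq r}(1-w_i^2)=z_0$. It is integral exactly when $4^r/z_0$ is an algebraic integer.
\end{example}

\section{Vignette \#3: Units}\label{S7}

Suppose that $\fb_r=1$ and that $f=f_{\fa,\fb}$ is algebraic, of degree $d$ over $\CC(z)$. Then the monodromy group $\Gamma$ is finite and $k=1$. By \cite[Thm.~4.8]{BH}, the tuples $\kappa\fa$ and $\kappa\fb$ interlace modulo $1$ for every $\kappa\in(\ZZ/N)^\times$.

Let $K_0\subset E$ be generated by the coefficients of the characteristic polynomials of $T_0$ and $T_\infty$. If $\sigma\in\mathrm{Gal}(K_0/\QQ)$ is induced by $\kappa$, let $f_\sigma$ be the series with parameters $(\kappa\fa,\kappa\fb)$, reduced into $(0,1]$. These parameters all have the same constant $C$. For $\alpha\in\cO_{K_0}$ define
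$$f_\alpha:=\sum_\sigma\sigma(\alpha)f_\sigma,\qquad Q_\alpha:=x^{\Tr\alpha}\exp\int_0^z(f_\alpha-\Tr\alpha)\frac{dz}z .$$
In the balanced case $K_0=\QQ$, and $Q_1$ is the series \eqref{eq1.1}. In the unbalanced case the sum over $\sigma$ is necessary, since $\exp\int f\frac{dz}z$ is then transcendental \cite[Thm.~2]{DR1}. The algebraicity of such traces is due to Delaygue and Rivoal \cite{DR1,DR2}. The inclusion $Q_\alpha\in\QB(z,f)$ is due to Kerr \cite[Thms.~6.1, 6.11]{Ke}, and we recall a proof of it in Step 1 below. What is new is the following.

\begin{thm}\label{th7}
\textup{(i)} The function $Q_\alpha\in\QB(z,f)$ is a unit over $\ZZ[C/z]$.

\textup{(ii)} Let $\lambda_1,\dots,\lambda_d$ be the values of $f_\alpha$ at the points over $z=0$ of the Riemann surface of $f$, counted with multiplicity. They are rational numbers. For every $z_0\in\QB^\times$ and every non-archimedean valuation $v$ of $\QB$, the $d$ values of $Q_\alpha$ over $z_0$ have valuations
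$$\lambda_i\cdot\max\{0,v(z_0/C)\}\qquad(i=1,\dots,d).$$
\end{thm}

\begin{proof}
\textbf{Step 1: Periods.} Let $V_\sigma$ be the space spanned by the branches of $f_\sigma$. By Levelt's theorem \cite[Thm.~3.5]{BH}, the monodromy of $f$ is generated by companion matrices acting on the lattice $\cO_{K_0}^r$, and that of $f_\sigma$ is its $\sigma$-conjugate. Writing the lattice as $\cO_{K_0}[\lambda]/(q)$, with $\lambda$ acting by $T_0^{-1}$, we see that the invariant vector $\epsilon=q/(\lambda-1)$ is part of a basis. We may identify $f_\sigma$ with $\sigma(\epsilon)$. In particular all the $f_\sigma$ have the same stabilizer.

Let $\phi\colon Y\to\PP^1$ be the Galois cover with group $\Gamma$, and let $Y_0=\phi^{-1}(0)$. The local exponents are $\geq0$ at $0$ and $>0$ at $\infty$. At $1$ they are $0,\dots,r-2$ and $\sum_j(\fb_j-\fa_j)-1$, and the last exceeds $-1$ by interlacing. So for $h\in V_\sigma$, the form $h\frac{dz}z$ is holomorphic on $Y\setminus Y_0$, with at most simple poles on $Y_0$.

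The fundamental group of $\PP^1\setminus\{0,1,\infty\}$ is free on loops $\gamma_0,\gamma_1$ around $0$ and $1$. The formula $\psi_\sigma(\gamma)(h):=\frac1{2\pi\ay}\int_\gamma h\frac{dz}z$ defines a cocycle with values in $V_\sigma^\vee$. It is a coboundary on $\langle\gamma_1\rangle$, as the integrals converge at $1$. The classes with this property form $H^1$ of a hypergeometric sheaf on $\GG_m$, which is a line. So the class of $\psi_\sigma$ is determined by $\psi_\sigma(\gamma_0)(f_\sigma)=1$.

By freeness there is a cocycle $\psi$ with values in the dual lattice such that $\psi(\gamma_1)=0$ and $\psi(\gamma_0)(\epsilon)=1$. Then $\psi_\sigma$ is cohomologous to $\sigma(\psi)$. For $\gamma$ fixing $f$ we obtain
$$\frac1{2\pi\ay}\int_\gamma f_\alpha\frac{dz}z=\Tr\big(\alpha\,\psi(\gamma)(\epsilon)\big)\in\ZZ .$$
So $Q_\alpha\in\CC(z,f)$, and its divisor on $Y$ is supported on $Y_0$. Its Laurent coefficients are algebraic, so $Q_\alpha\in\QB(z,f)$. Taking residues gives $f_\alpha(P)=\ord_P(Q_\alpha)/\ord_P(x)\in\QQ$ for $P\in Y_0$.\vspace{2mm}

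\textbf{Step 2: The closed disc.} Choose a number field $F\supset K$ over which $Y$, the action of $\Gamma$, the points of $Y_0$ and the function $Q_\alpha$ are defined. The norm $\prod_{\gamma\in\Gamma}\gamma Q_\alpha$ has no zero or pole away from $z=0$, so it is constant. Enlarging $F$, we find $c_0\in F^\times$ such that $R:=Q_\alpha/c_0$ has norm $1$.

Fix a prime $\fp$ of $F$, and $\ell$ prime to it. On $\GG_{m,F}$ the sheaf $\phi_*\Lambda$ decomposes as $\bigoplus_VV\otimes\cV_V$, where $V$ runs over the irreducible representations of $\Gamma$. For $V=V_\sigma$, the sheaf $\cV_V$ is geometrically hypergeometric, with parameters conjugate to $(\fa,\fb)$. Galois acts trivially on the stalk of $j_*\cV_V$ at $0$, because the points of $Y_0$ are rational.

Apply \S\S\ref{S2}--\ref{S5} to the parameters of $\cV_V$ and to their negatives. Negating the parameters replaces $\chi$ by $\bar\chi$, and so exchanges $H$ with $H'$. Two forms over $F$ of a geometrically simple sheaf differ by a Galois character, which can be read off from the stalk at $0$. Since $s=r-1$, Proposition \ref{pr5}(ii) shows that
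\begin{equation}\label{eqiso}
\cV_V\cong H'(s)\ \text{ for the negated parameters},\qquad\cV_V(1)\cong H(r)\ \text{ for its own}.
\end{equation}

Now consider the Kummer class
$$[R]\in H^1(\GG_{m,F},\phi_*\Lambda(1))=\bigoplus_VV\otimes H^1(\GG_{m,F},\cV_V(1)).$$
Its component for the trivial representation vanishes, since $R$ has norm $1$. For nontrivial $V$ the summand injects into geometric cohomology, where $[R]$ is the class of $\mathrm{dlog}R=f_\alpha\frac{dz}z$. Hence only the $V_\sigma$ contribute. For these, \eqref{eqiso} shows that $H^1(\GG_{m,F},\cV_V(1))$ is spanned by the corresponding class $\eta$.

By Proposition \ref{pr5}(i), $[R]$ vanishes on $Y\times_{\PP^1}\Spec\Omega$. So $R$ has order zero at every valuation of $F(Y)$ above the Gauss point of $\fp$. This holds for all $\fp$, and $R$ has no zero or pole over $t\neq\infty$. Thus $R$ has trivial divisor on the normalization of $\cO_F[t]$ in $F(Y)$, and is a unit there.\vspace{2mm}

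\textbf{Step 3: The open disc.} Put $Y_S:=Y\times_{\PP^1}S[1/\varpi]$. The function $P\mapsto f_\sigma(P)$ on $Y_0$ is an element of the stalk of $\phi_*\Lambda$ at $0$, and lies in its $V_\sigma$-isotypic part. By \eqref{eqiso} and Proposition \ref{pr5}(ii), it extends to a section of $\phi_*\Lambda$ over $S[1/\varpi]$, that is, to a locally constant function on $Y_S$.

Let $Y'$ be a connected component of $Y_S$. It is finite and surjective over $S[1/\varpi]$, so it meets $Y_0$. By the previous paragraph, $f_\alpha$ takes a single value $\lambda$ on $Y'\cap Y_0$. Choose $n\geq1$ with $n\lambda\in\ZZ$. Then $R^n/x^{n\lambda}$ has no zero or pole on $Y'$, by the last formula of Step 1. By Step 2 it has none along $\varpi=0$ in the normalization of $S$ in $Y'$. So
\begin{equation}\label{equnit}
R^n/x^{n\lambda}\ \text{ is a unit on the normalization of $S$ in $Y'$.}
\end{equation}

Evaluate \eqref{equnit} at a point of $Y_0$ where the branch of $f$ is the given power series. There $\lambda=\Tr\alpha$ and $R/x^\lambda=1/c_0$. So $c_0$ is a unit at $\fp$. As $\fp$ is arbitrary, $c_0\in\cO_F^\times$, and Step 2 gives (i).

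If $v(z_0/C)\leq0$, then (ii) follows from (i). Otherwise take $y\in Y$ over $z_0$, enlarge $F$ so that $y$ is rational, and let $\fp$ be the prime given by $v$. Then $y$ defines a point of some component $Y'$, and we choose $P\in Y'\cap Y_0$. For $\gamma\in\Gamma$, the points $\gamma y$ and $\gamma P$ lie in the component $\gamma Y'$. So \eqref{equnit} gives
$$v(Q_\alpha(\gamma y))=f_\alpha(\gamma P)\,v(z_0/C).$$
Letting $\gamma$ run over $\Gamma$ proves (ii).
\end{proof}

\begin{cor}[Golyshev's conjecture]\label{co7}
Let $A_n$ be a nonconstant factorial ratio with algebraic generating series $f$. Then the series $Q$ of \eqref{eq1.1} lies in $\QQ(x,f)$ and is a unit over $\ZZ[1/x]$. For $x_0\in\QB^\times$, the values of $Q$ over $x_0$ are all algebraic units if and only if $1/x_0$ is an algebraic integer.
\end{cor}

\begin{proof}
Such a series is $f_{\fa,\fb}(Cx)$ for balanced, interlaced parameters with $\fb_r=1$; see \cite{RV} and \cite[\S1.3]{DR1}. Apply Theorem \ref{th7} with $\alpha=1$. Both $Q$ and $f$ have rational coefficients, so $Q\in\QB(x,f)$ implies $Q\in\QQ(x,f)$. For the last claim, note that one of the $\lambda_i$ is $f(0)=1$.
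\end{proof}

\begin{example}
For $A_n=\binom{3n}n$ we have $C=\frac{27}4$ and $(1+Q)^3=Q/x$. The $\lambda_i$ are $1,-\frac12,-\frac12$, in agreement with the Newton polygon of this cubic at any prime where $v(x)>0$. For Chebyshev's ratio from \S\ref{S1} we have $C=2^{14}3^95^5$, and $Q$ has degree $483840$ \cite{RV}. The corollary shows that
$$\frac1b\exp\sum_{n\geq1}\frac{(30n)!\,n!}{(15n)!(10n)!(6n)!}\cdot\frac1{n\,b^n}$$
is an algebraic unit for every integer $b$ with $|b|>C$.
\end{example}

\begin{example}
The simplest unbalanced case is $\fa=\frac13$, $\fb=1$, where $C=3^{3/2}$. With $w^3=1-z$ and $\alpha=1$ we have $f_\alpha=w^{-1}+w^{-2}$ and $Q_1=(w-1)^3/(w^3-1)$. This function satisfies
$$(1-Q_1)^3=(t^2-3^{3/2}t)\,Q_1,$$
which exhibits it as a unit over $\ZZ[t]$. The Newton polygon for $v(t)<0$ recovers the values $\lambda_i=2,-1,-1$.
\end{example}

\end{document}
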